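\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Positive area of vertical projections]{A short proof of the positive area theorem for vertical projections in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract} A short proof is given of Harris's theorem that an analytic subset of the Heisenberg group of dimension greater than 3 has vertical projections of positive area in almost every direction. The average squared $L^2$ norm of the projections of a measure is bounded by its 3-energy, using Plancherel's theorem, Gaussian integrals, and one application of the Cauchy--Schwarz inequality. No Kakeya estimate, discretisation or induction on scales is needed. \end{abstract}
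\maketitle

\section{Introduction}
Write $\mathbb{H} = \mathbb{C} \times \mathbb{R}$ for the Heisenberg group, with group law
\[ (z,t) \ast (\zeta,\tau) = \left( z+\zeta,\ t+\tau+\tfrac{1}{2}\omega(z,\zeta) \right), \qquad \omega(z,\zeta) = \im\left(\overline{z}\zeta\right). \]
An angle $\theta \in [0,\pi)$ determines a horizontal subgroup $\mathbb{V}_{\theta} = e^{i\theta}\mathbb{R} \times \{0\}$ and a vertical subgroup $\mathbb{V}_{\theta}^{\perp} = ie^{i\theta}\mathbb{R} \times \mathbb{R}$. The vertical projection $P_{\mathbb{V}_{\theta}^{\perp}}(p)$ of a point $p \in \mathbb{H}$ is the unique $w \in \mathbb{V}_{\theta}^{\perp}$ with $p \in w \ast \mathbb{V}_{\theta}$. The Hausdorff measures $\mathcal{H}^s_{\mathbb{H}}$, and the Hausdorff dimension $\dim$, are taken in the Kor\'anyi metric
\[ d_{\mathbb{H}}(p,q) = \left\lVert q^{-1} \ast p \right\rVert_{\mathbb{H}}, \qquad \lVert (z,t) \rVert_{\mathbb{H}} = \left( \lvert z \rvert^4 + 16t^2 \right)^{1/4}. \]
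On each plane $\mathbb{V}_{\theta}^{\perp}$, the measure $\mathcal{H}^3_{\mathbb{H}}$ is a positive constant multiple of area. The purpose of this note is to give an elementary proof of the following result.

\begin{theorem}[{Harris \cite[Theorem~1.1]{harris}}] \label{maintheorem} If $A \subseteq \mathbb{H}$ is analytic and $\dim A > 3$, then
\[ \mathcal{H}^3_{\mathbb{H}}\left( P_{\mathbb{V}_{\theta}^{\perp}}(A) \right) > 0 \quad \text{for a.e.~$\theta \in [0,\pi)$.} \]
\end{theorem}

This was conjectured by Balogh, Durand-Cartagena, F\"assler, Mattila and Tyson \cite[Conjecture~1.5]{BDFMT}, together with the almost sure bound $\dim P_{\mathbb{V}_{\theta}^{\perp}}(A) \geq \dim A$ for $\dim A \leq 3$. F\"assler and Orponen \cite{fasslerorponen} established that bound for $\dim A \in [0,2] \cup \{3\}$; for the range in between, see \cite{fasslerorponen,harrispacking}. In dimension 3 they estimated the $L^2$ norms of projections of discretised measures, by passing to a dual problem about plates and applying a Kakeya inequality of Guth, Wang and Zhang \cite{guthwangzhang}. Harris combined the same duality with a broad-narrow decomposition, an induction on scales, and the endpoint trilinear Kakeya inequality \cite{guth,carberyvaldimarsson}. This gave an $L^{3/2}$ bound for projections of Frostman measures, from which Theorem~\ref{maintheorem} follows. I am not aware of another proof in the literature.

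The proof here follows the plan of Kaufman's Fourier-analytic proof of Marstrand's theorem \cite{kaufman}. In Theorem~\ref{quantitativetheorem} it is shown that
\begin{equation} \label{introbound} \int_0^{\pi} \left\lVert P_{\mathbb{V}_{\theta}^{\perp}\#}\mu \right\rVert_{L^2}^2 \, d\theta \leq 2 I_3(\mu), \qquad \text{where} \quad I_3(\mu) = \iint \frac{d\mu(p) \, d\mu(q)}{d_{\mathbb{H}}(p,q)^3}. \end{equation}
The obstacle to Kaufman's method is that the left-hand side is formally the energy of $\mu$ for the singular kernel $\lvert z \rvert^{-1}\delta_0(t)$, which cannot be compared pointwise with $\lVert (z,t) \rVert_{\mathbb{H}}^{-3}$. However, this kernel is a superposition of the functions $e^{-u\lvert z \rvert^2}\cos(4\lambda t)$, with $u,\lambda>0$. By Cauchy--Schwarz, the wide Gaussians ($u<\lambda$) contribute no more energy than the narrow ones ($u>\lambda$). The narrow ones add up to a function which does satisfy the pointwise bound.

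Several ingredients have appeared elsewhere. Plancherel's theorem on the planes $\mathbb{V}_{\theta}^{\perp}$ was applied to the projection problem in \cite{harrisfourier}, and Flynn \cite{flynn} studied integrals over the geodesics of $\mathbb{H}$ using the group Fourier transform. The identity \eqref{composition} below is a form of the classical rule for the twisted convolution of two Gaussians, which underlies Howe's oscillator semigroup \cite{howe} (see also \cite[Chapter~5]{folland}); its short proof is included. What appears to be new is the use of this identity to obtain \eqref{introbound}.

The inequality \eqref{introbound} also implies Harris's $L^{3/2}$ bound, and gives the $L^2$ version of it that was left open in \cite{harris}; see Remark~\ref{consequences}.

\section{Preliminaries}

Given a Borel measure $\mu$ on $\mathbb{H}$ and $s>0$, let
\[ c_s(\mu) = \sup_{p \in \mathbb{H},\, \delta>0} \delta^{-s}\mu\left( B_{\mathbb{H}}(p,\delta) \right), \]
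where $B_{\mathbb{H}}(p,\delta)$ is the closed Kor\'anyi ball. Two standard results will be quoted. The first is Frostman's lemma: if $A \subseteq \mathbb{H}$ is analytic and $0<s<\dim A$, then there is a nonzero finite Borel measure $\mu$, supported on a compact subset of $A$, with $c_s(\mu)<\infty$. This holds in any complete separable metric space, by the work of Howroyd \cite{howroyd} (see also \cite[Theorem~8.17]{mattila}). The second is Plancherel's theorem \cite[Chapter~3]{mattilafourier}: if $\nu$ is a finite Borel measure on $\mathbb{R}^2$ and $\widehat{\nu}(k) = \int e^{i k \cdot x} \, d\nu(x)$ is in $L^2$, then $\nu$ has a density in $L^2$, and $\lVert \nu \rVert_{L^2} = (2\pi)^{-1} \lVert \widehat{\nu} \rVert_{L^2}$.

For $p = (z,t)$, write $e^{-i\theta}z = x_{\theta}(p) + iy_{\theta}(p)$. Identify $\mathbb{V}_{\theta}^{\perp}$ with $\mathbb{R}^2$ by $(ie^{i\theta}y,t) \mapsto (y,t)$. The group law then gives
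\begin{equation} \label{coordinates} P_{\mathbb{V}_{\theta}^{\perp}}(p) = \left( y_{\theta}(p),\ t + \tfrac{1}{2}x_{\theta}(p)y_{\theta}(p) \right). \end{equation}
All $L^q$ norms on $\mathbb{V}_{\theta}^{\perp}$ are with respect to Lebesgue measure in these coordinates.

Throughout this section, $\mu$ is a finite Borel measure on $\mathbb{H}$, and $\mu_{\theta} = P_{\mathbb{V}_{\theta}^{\perp}\#}\mu$ is its pushforward. For a pair of points $p=(z,t)$ and $q=(\zeta,\tau)$, put
\[ r = \lvert z-\zeta \rvert, \qquad h = t-\tau+\tfrac{1}{2}\omega(z,\zeta), \]
so that $q^{-1} \ast p = (z-\zeta,h)$ and $d_{\mathbb{H}}(p,q)^2 = \lvert r^2+4ih \rvert$. For $u,\lambda>0$, define
\[ F(u,\lambda) = \iint e^{-ur^2+4i\lambda h} \, d\mu(p) \, d\mu(q) = \iint e^{-ur^2}\cos(4\lambda h) \, d\mu(p) \, d\mu(q). \]
The two integrals agree because exchanging $p$ and $q$ changes the sign of $h$.

The first lemma expresses the projections in terms of $F$.

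\begin{lemma} \label{identity} If $\iint r^{-1} \, d\mu \, d\mu < \infty$, then for every $\lambda>0$,
\[ \int_0^{\pi} \int_{\mathbb{R}} \left\lvert \widehat{\mu_{\theta}}(\xi,4\lambda) \right\rvert^2 \, d\xi \, d\theta = 2\sqrt{\pi} \int_0^{\infty} F(u,\lambda) \, \frac{du}{\sqrt{u}}. \]
\end{lemma}
\begin{proof} Let $(Y_{\theta},T_{\theta}) \in \mathbb{R}^2$ be the difference $P_{\mathbb{V}_{\theta}^{\perp}}(p) - P_{\mathbb{V}_{\theta}^{\perp}}(q)$, and write $z-\zeta = re^{i\phi}$. By \eqref{coordinates} and the rotation invariance of $\omega$,
\[ Y_{\theta} = r\sin(\phi-\theta), \qquad T_{\theta} = h + \tfrac{1}{2}\left( x_{\theta}(p)+x_{\theta}(q) \right)Y_{\theta}. \]
In particular $T_{\phi}=h$. For $\varepsilon>0$, expanding the square and integrating in $\xi$ gives
\begin{multline*} \int_0^{\pi} \int_{\mathbb{R}} \left\lvert \widehat{\mu_{\theta}}(\xi,4\lambda) \right\rvert^2 e^{-\varepsilon^2\xi^2/4} \, d\xi \, d\theta \\
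= 2\sqrt{\pi} \iint \int_0^{\pi} \varepsilon^{-1} e^{-Y_{\theta}^2/\varepsilon^2} e^{4i\lambda T_{\theta}} \, d\theta \, d\mu(p) \, d\mu(q). \end{multline*}
By assumption, $r>0$ for almost every pair $(p,q)$. The integrand on the right has period $\pi$ in $\theta$, so the inner integral may be taken over $\lvert \theta-\phi \rvert \leq \pi/2$, where $\lvert Y_{\theta} \rvert \geq 2r\lvert \theta-\phi \rvert/\pi$. After the substitution $\theta = \phi+\varepsilon v/r$, the integrand is bounded in modulus by $r^{-1}e^{-4v^2/\pi^2}$, and tends to $r^{-1}e^{-v^2}e^{4i\lambda h}$ as $\varepsilon \to 0^+$. Monotone convergence on the left and dominated convergence on the right therefore yield
\[ \int_0^{\pi} \int_{\mathbb{R}} \left\lvert \widehat{\mu_{\theta}}(\xi,4\lambda) \right\rvert^2 \, d\xi \, d\theta = 2\sqrt{\pi} \iint \frac{\sqrt{\pi}}{r} \, e^{4i\lambda h} \, d\mu(p) \, d\mu(q). \]
The lemma now follows from Fubini's theorem and the formula
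\begin{equation} \label{subordination} \frac{\sqrt{\pi}}{r} = \int_0^{\infty} e^{-ur^2} \, \frac{du}{\sqrt{u}}. \end{equation}
\end{proof}

The next lemma is the main step. It shows that the range $u<\lambda$ can be discarded at the cost of a factor of 2.

\begin{lemma} \label{reflection} If $u \geq \lambda>0$, then $F(u,\lambda) \geq 0$ and
\begin{equation} \label{pointwise} \left\lvert F\left( \lambda^2/u,\lambda \right) \right\rvert \leq \frac{u}{\lambda} F(u,\lambda). \end{equation}
Consequently, for every $\lambda>0$,
\begin{equation} \label{folded} \int_0^{\infty} \lvert F(u,\lambda) \rvert \, \frac{du}{\sqrt{u}} \leq 2\int_{\lambda}^{\infty} F(u,\lambda) \, \frac{du}{\sqrt{u}}. \end{equation}
\end{lemma}
\begin{proof} Fix $\lambda$. For $a>0$, define $G_a \in L^2(\mathbb{C})$ by
\[ G_a(w) = \int e^{-a\lvert w-z \rvert^2 + 2i\lambda\omega(z,w) + 4i\lambda t} \, d\mu(z,t). \]
Given $a,b>0$ and $z,\zeta \in \mathbb{C}$, the point $m = (az+b\zeta)/(a+b)$ satisfies
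\[ a\lvert w-z \rvert^2 + b\lvert w-\zeta \rvert^2 = (a+b)\lvert w-m \rvert^2 + \frac{ab}{a+b}r^2, \qquad \omega(z-\zeta,m) = \omega(z,\zeta). \]
Hence, by the formula for the Fourier transform of a Gaussian,
\[ \int_{\mathbb{C}} e^{-a\lvert w-z \rvert^2 - b\lvert w-\zeta \rvert^2 + 2i\lambda\omega(z-\zeta,w)} \, dw = \frac{\pi}{a+b} \exp\left( -\frac{ab+\lambda^2}{a+b}r^2 + 2i\lambda\omega(z,\zeta) \right). \]
Multiplying by $e^{4i\lambda(t-\tau)}$ and integrating against $\mu \times \mu$ gives
\begin{equation} \label{composition} \langle G_a,G_b \rangle_{L^2(\mathbb{C})} = \frac{\pi}{a+b} F\left( \frac{ab+\lambda^2}{a+b},\lambda \right). \end{equation}
Now let $u \geq \lambda$, and take $a,b = u \pm \sqrt{u^2-\lambda^2}$, so that $a+b=2u$ and $ab=\lambda^2$. Applied to the pairs $(a,a)$, $(b,b)$ and $(a,b)$, the identity \eqref{composition} reads
\[ \lVert G_a \rVert_2^2 = \frac{\pi}{2a}F(u,\lambda), \quad \lVert G_b \rVert_2^2 = \frac{\pi}{2b}F(u,\lambda), \quad \langle G_a,G_b \rangle = \frac{\pi}{2u}F\left( \lambda^2/u,\lambda \right). \]
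Thus $F(u,\lambda) \geq 0$, and \eqref{pointwise} is the Cauchy--Schwarz inequality for $G_a$ and $G_b$. Finally, the substitution $v = \lambda^2/u$ gives
\[ \int_0^{\lambda} \lvert F(v,\lambda) \rvert \, \frac{dv}{\sqrt{v}} = \int_{\lambda}^{\infty} \frac{\lambda}{u} \left\lvert F\left( \lambda^2/u,\lambda \right) \right\rvert \frac{du}{\sqrt{u}} \leq \int_{\lambda}^{\infty} F(u,\lambda) \, \frac{du}{\sqrt{u}}, \]
which proves \eqref{folded}. \end{proof}

The contribution of the remaining range is bounded by the energy.

\begin{lemma} \label{energy} The function $F$ satisfies
\[ \int_0^{\infty} \int_{\lambda}^{\infty} F(u,\lambda) \, \frac{du}{\sqrt{u}} \, d\lambda \leq \sqrt{\frac{\pi}{2}} \, I_3(\mu). \]
\end{lemma}
\begin{proof} Since $F \geq 0$ on the region of integration, by monotone convergence it is enough to prove the bound with an extra factor $e^{-\varepsilon u}$ in the integrand, where $\varepsilon>0$. Fubini's theorem then applies, and integrating first over $\lambda \in (0,u)$ turns the left-hand side into $\iint K \, d\mu \, d\mu$, where
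\[ K = \int_0^{\infty} e^{-(r^2+\varepsilon)u} \, \frac{\sin(4hu)}{4h} \, \frac{du}{\sqrt{u}}. \]
Write $r^2+\varepsilon+4ih = \rho e^{i\alpha}$, with $\lvert \alpha \rvert < \pi/2$ and $\rho \geq d_{\mathbb{H}}(p,q)^2$. Taking imaginary parts in
\[ \int_0^{\infty} e^{-\rho e^{-i\alpha}u} \, \frac{du}{\sqrt{u}} = \sqrt{\pi}\,\rho^{-1/2}e^{i\alpha/2}, \]
and using $4h = \rho\sin\alpha$, gives
\[ K = \frac{\sqrt{\pi}\sin(\alpha/2)}{\rho^{3/2}\sin\alpha} = \frac{\sqrt{\pi}}{2\rho^{3/2}\cos(\alpha/2)} \leq \sqrt{\frac{\pi}{2}} \, d_{\mathbb{H}}(p,q)^{-3}. \]
When $h=0$ the quotients are interpreted by continuity, and the same bound holds. \end{proof}

\section{Projections}

The three lemmas combine to give the energy inequality.

\begin{theorem} \label{quantitativetheorem} Let $\mu$ be a compactly supported finite Borel measure on $\mathbb{H}$ with $I_3(\mu)<\infty$. Then $P_{\mathbb{V}_{\theta}^{\perp}\#}\mu$ has a density in $L^2$ for a.e.~$\theta \in [0,\pi)$, and
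\[ \int_0^{\pi} \left\lVert P_{\mathbb{V}_{\theta}^{\perp}\#}\mu \right\rVert_{L^2}^2 \, d\theta \leq \frac{4\sqrt{2}}{\pi} I_3(\mu) \leq 2I_3(\mu). \]
\end{theorem}
\begin{proof} By \eqref{folded} and Lemma~\ref{energy},
\begin{equation} \label{total} \int_0^{\infty} \int_0^{\infty} \lvert F(u,\lambda) \rvert \, \frac{du}{\sqrt{u}} \, d\lambda \leq \sqrt{2\pi} \, I_3(\mu) < \infty. \end{equation}
To check the hypothesis of Lemma~\ref{identity}, choose $\lambda>0$ for which the inner integral in \eqref{total} is finite, and so small that $\cos(4\lambda h) \geq 1/2$ on $\supp\mu \times \supp\mu$. For this $\lambda$, \eqref{subordination} gives
\[ \sqrt{\pi} \iint r^{-1} \, d\mu \, d\mu \leq 2\int_0^{\infty} F(u,\lambda) \, \frac{du}{\sqrt{u}} < \infty. \]
Since $\lvert \widehat{\mu_{\theta}} \rvert$ is an even function, Lemma~\ref{identity} and \eqref{total} now yield
\[ \int_0^{\pi} \left\lVert \widehat{\mu_{\theta}} \right\rVert_{L^2}^2 \, d\theta = 8\int_0^{\infty} \int_0^{\pi} \int_{\mathbb{R}} \left\lvert \widehat{\mu_{\theta}}(\xi,4\lambda) \right\rvert^2 \, d\xi \, d\theta \, d\lambda \leq 16\sqrt{2}\,\pi \, I_3(\mu). \]
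Plancherel's theorem completes the proof. \end{proof}

\begin{proof}[Proof of Theorem~\ref{maintheorem}] Fix $s$ with $3<s<\dim A$, and let $\mu$ be the measure given by Frostman's lemma. For every $p \in \mathbb{H}$,
\begin{equation} \label{potential} \int \frac{d\mu(q)}{d_{\mathbb{H}}(p,q)^3} = 3\int_0^{\infty} \mu\left( B_{\mathbb{H}}(p,\delta) \right) \frac{d\delta}{\delta^4} \leq \frac{3c_s(\mu)}{s-3} + \mu(\mathbb{H}), \end{equation}
by splitting the integral at $\delta=1$. Hence $I_3(\mu)<\infty$. By Theorem~\ref{quantitativetheorem}, for a.e.~$\theta$ the nonzero measure $P_{\mathbb{V}_{\theta}^{\perp}\#}\mu$ is absolutely continuous with respect to area. It is carried by the compact set $P_{\mathbb{V}_{\theta}^{\perp}}(\supp\mu) \subseteq P_{\mathbb{V}_{\theta}^{\perp}}(A)$, which must therefore have positive area. \end{proof}

\begin{remark} \label{consequences} Suppose that $\mu$ is supported in $B_{\mathbb{H}}(0,1)$ and that $c_s(\mu)<\infty$ for some $s>3$. Then $\mu(\mathbb{H}) \leq c_s(\mu)$, so \eqref{potential} and Theorem~\ref{quantitativetheorem} give
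\[ \int_0^{\pi} \left\lVert P_{\mathbb{V}_{\theta}^{\perp}\#}\mu \right\rVert_{L^2}^2 \, d\theta \leq \frac{2s}{s-3} \, \mu(\mathbb{H}) \, c_s(\mu). \]
This is the $L^2$ inequality asked about in \cite[Remark~3.2]{harris}. Each projected measure has mass $\mu(\mathbb{H})$, so by Cauchy--Schwarz,
\[ \int_0^{\pi} \left\lVert P_{\mathbb{V}_{\theta}^{\perp}\#}\mu \right\rVert_{L^{3/2}}^{3/2} \, d\theta \leq \left( \frac{2\pi s}{s-3} \right)^{1/2} \mu(\mathbb{H}) \, c_s(\mu)^{1/2}. \]
This recovers \cite[Theorem~3.1]{harris}, which is the estimate behind the other projection and intersection theorems of that paper. \end{remark}

\end{document}
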